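\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\io}{\iota}

\begin{document}

\title[Dissipative matrices and mixed determinants]{Dissipative matrices and
mixed determinants: a short proof of the Borcea--Br\"and\'en theorem and
Johnson's conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mixed determinant of $n\times n$ matrices $M_1,\ldots,M_m$ is
$$
\eta(M_1,\ldots,M_m)=\sum_{\cS_1\sqcup\cdots\sqcup\cS_m=\{1,\ldots,n\}}
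\det(M_1[\cS_1])\cdots\det(M_m[\cS_m]).
$$
Borcea and Br\"and\'en proved a stability theorem for mixed determinants of
matrix pencils and deduced from it three conjectures of C.~R.~Johnson, on
(1) the reality, (2) the interlacing and (3) the signs of the zeros of
$\eta(zA,-B)$. We give a short, self-contained proof of their theorem in full
generality, and of (1)--(3). The main point is that $\eta$ does not vanish on
matrices with positive definite imaginary part. This follows by induction on
$n$ from one step of Gaussian elimination and the fact that the upper
half-plane is closed under addition.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{s1}

Let $M_1,\ldots,M_m$ be complex $n\times n$ matrices. Given
$\cS\subseteq\{1,\ldots,n\}$, write $\cS'$ for its complement and $M[\cS]$ for
the corresponding principal submatrix of $M$. The {\em mixed determinant} is
\begin{equation}\label{eta}
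\eta(M_1,\ldots,M_m)=\sum_{\cS_1\sqcup\cdots\sqcup\cS_m=\{1,\ldots,n\}}
\det(M_1[\cS_1])\cdots\det(M_m[\cS_m]).
\end{equation}
The parts $\cS_j$ may be empty and the empty matrix has determinant $1$, so
that $\eta=1$ when $n=0$. Since $\eta(zI,-B)=\det(zI-B)$, one may regard
$\eta(zA,-B)$ as a characteristic polynomial of the pair $(A,B)$. Johnson
\cite{J1,J2} conjectured that its zeros behave like the eigenvalues of a
Hermitian matrix in the three ways listed below. The second was also
conjectured by Bapat \cite{Ba}.

We say that two real-rooted polynomials {\em interlace} if their zeros, taken
with multiplicity, can be merged into a weakly increasing sequence whose terms
come alternately from one polynomial and from the other. As in \cite{BB}, the
zero polynomial is taken to interlace every real-rooted polynomial.

\begin{theorem}[Johnson's conjectures, proved in \cite{BB}]\label{johnson}
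Let $A$ be positive semidefinite and $B$ Hermitian, both of order $n$, and put
$p(z)=\eta(zA,-B)$.
\begin{enumerate}
\item If $p\not\equiv0$ then $p$ has only real zeros.
\item If $p\not\equiv0$ then $\eta(zA[\{h\}'],-B[\{h\}'])$ and $p$ interlace
for $1\le h\le n$.
\item If $A$ is positive definite then $p$ and $\det(zI-B)$ have the same
numbers of positive, zero and negative roots, counted with multiplicity.
\end{enumerate}
\end{theorem}

After partial results, for instance for tridiagonal matrices \cite{Ba} and for
matrices whose graph is a tree \cite{F}, Borcea and Br\"and\'en derived all
three assertions from a theorem in several variables. Let
$\HH=\{z\in\CC:\Im z>0\}$. A polynomial in $\ell$ variables is {\em stable} if
it has no zero in $\HH^\ell$, and {\em real stable} if it also has real
coefficients.

\begin{theorem}[{\cite[Theorem 2.6]{BB}}]\label{master}
Fix $\ell,m,n\ge1$ and consider $n\times n$ pencils
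$$
\cL_j(z)=z_1A_{j1}+\cdots+z_\ell A_{j\ell}+B_j,\qquad 1\le j\le m,
$$
with every $A_{jk}$ positive semidefinite and every $B_j$ Hermitian. For
$1\le h\le n$ put
$$
p(z)=\eta(\cL_1,\ldots,\cL_m),\qquad
q(z)=\eta(\cL_1[\{h\}'],\ldots,\cL_m[\{h\}']).
$$
Then each of the polynomials $p(z)$ and $p(z)+vq(z)$, where $v$ is a further
variable, is real stable or identically zero.
\end{theorem}

The proof in \cite{BB}, also presented in Wagner's survey \cite[\S6]{W},
introduces a matrix $W=\operatorname{diag}(w_1,\ldots,w_n)$ of auxiliary
variables. It starts from the stability of $\det(W+\cL_j)$, inverts the $w_k$,
and identifies $\pm p$ with the coefficient of $w_1\cdots w_n$ in
$\prod_j\det(I-W\cL_j)$. This coefficient is extracted by $n$
differentiations, justified by the Gauss--Lucas theorem, and $n$
specializations, justified by the multivariate Hurwitz theorem. Interlacing
then comes from the Hermite--Biehler theorem and part (3) of
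Theorem~\ref{johnson} from a homotopy. Later work on pencils of the form
$zI-B_j$ \cite{LR,RS} uses other differential formulas, but rests on the same
closure properties of stable polynomials.

Our purpose is to give a simpler proof, which works directly with the sum
\eqref{eta} and with numbers instead of polynomials. Call a square matrix $M$
{\em dissipative} if $x^*Mx\in\HH$ for every vector $x\ne0$, that is, if
$(M-M^*)/2i$ is positive definite. Let $M^\circ$ denote $M$ with its last row
and column removed.

\begin{theorem}\label{main}
If $M_1,\ldots,M_m$ are dissipative matrices of order $n\ge1$, then
$\eta(M_1,\ldots,M_m)$ and $\eta(M_1^\circ,\ldots,M_m^\circ)$ are nonzero and
$$
\frac{\eta(M_1,\ldots,M_m)}{\eta(M_1^\circ,\ldots,M_m^\circ)}\in\HH.
$$
\end{theorem}

This is in essence Theorem~\ref{master} evaluated at one point. The advantage
of the pointwise form is that it is its own induction hypothesis: a Schur
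complement of a linear pencil is in general not a linear pencil, whereas a
Schur complement of a dissipative matrix is dissipative.

In \S\ref{s2} we carry out this induction, and both assertions of
Theorem~\ref{master} follow together by one passage to the limit. No
generating function, inversion or differentiation is involved. In \S\ref{s3}
we deduce Theorem~\ref{johnson}, with a parity count in place of the homotopy.
Throughout we assume only basic linear algebra and the fundamental theorem of
algebra.

Several ingredients have precedents. Trapping the ratio of a partition
function to its one-point deletion in a half-plane, by induction, is the
method of Heilmann and Lieb for matching polynomials \cite{HL}; see also
\cite[Theorem 10.1]{COSW}. Adding ratios that lie in a half-plane is also the
mechanism behind the Gauss--Lucas theorem and the Lieb--Sokal lemma
(cf.~\cite[\S\S2--3]{W}). Sorting the terms of \eqref{eta} by the part that
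contains a given index is the branching used by Leake and Ravichandran
\cite[\S2]{LR} to build interlacing families in the sense of Marcus, Spielman
and Srivastava. The closest induction that we know of is due to Sra
\cite[\S2]{S}, who borders each argument by a row and a column and sorts the
terms in the same way, in order to show that the hyperbolicity cone of $\eta$
is spectrahedral. Sra takes Theorem~\ref{master} as an input, and \cite{LR}
uses the closure properties above. What we add is the observation that for
dissipative matrices this sorting proves the theorem by itself.

\section{Proofs of Theorems~\ref{master} and \ref{main}}\label{s2}

We begin with a well-known property of Gaussian elimination; see
\cite{Fan,GI} for background on dissipative matrices. The matrix of order $0$
is vacuously dissipative.

\begin{proposition}\label{schur}
Let $M=\begin{pmatrix}M^\circ&b\\ c&d\end{pmatrix}$ be dissipative of order
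$n\ge1$. Then $d\ne0$, the matrices $M^\circ$ and
$\widetilde M:=M^\circ-bc/d$ are dissipative, and
\begin{equation}\label{minor}
\det(M[\cS\cup\{n\}])=d\,\det(\widetilde M[\cS]),\qquad
\cS\subseteq\{1,\ldots,n-1\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $0\ne x\in\CC^{n-1}$. At the column vectors $y=(0,1)$, $(x,0)$ and
$(x,-cx/d)$, the form $y^*My$ takes the values $d$, $x^*M^\circ x$ and
$x^*\widetilde Mx$; in the last case this is because
$My=(\widetilde Mx,0)$. So all three lie in $\HH$. To get \eqref{minor}, use
the last row of $M[\cS\cup\{n\}]$ to clear the entries above $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By induction we may assume that $\eta$ is nonzero on all $m$-tuples of
dissipative matrices of order $n-1$, this being trivial for $n=1$. In
particular $\eta^\circ:=\eta(M_1^\circ,\ldots,M_m^\circ)\ne0$. Write
$$
\eta(M_1,\ldots,M_m)=\eta_1+\cdots+\eta_m,
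$$
where $\eta_j$ is the sum of those terms of \eqref{eta} in which $n\in\cS_j$.
Let $d_j$ be the $(n,n)$ entry of $M_j$. By Proposition~\ref{schur} and the
induction hypothesis,
\begin{equation}\label{key}
\eta_j=d_j\,\eta(M_1^\circ,\ldots,M_{j-1}^\circ,\widetilde M_j,
M_{j+1}^\circ,\ldots,M_m^\circ)\ne0.
\end{equation}

Now replace $d_j$ by $d_j+t$, where $\Im t\ge0$. This adds $t|x_n|^2$ to
$x^*M_jx$, so $M_j$ stays dissipative. It adds $t\det(M_j^\circ[\cS])$ to
$\det(M_j[\cS\cup\{n\}])$, so $\eta_j$ becomes $\eta_j+t\eta^\circ$. Applying
\eqref{key} to the new tuple we get
$$
\eta_j+t\eta^\circ\ne0\quad\text{whenever }\Im t\ge0,
$$
which says precisely that $\eta_j/\eta^\circ\in\HH$. Summing over $j$ gives
$\eta(M_1,\ldots,M_m)/\eta^\circ\in\HH$, and in particular
$\eta(M_1,\ldots,M_m)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{master}]
Permuting the indices, we may take $h=n$. Principal minors of Hermitian
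matrices are real, so $p$ and $q$ are real on $\RR^\ell$ and therefore have
real coefficients.

For $\ep>0$ define $p_\ep,q_\ep$ like $p,q$ but with $\cL_j+i\ep I$ in place
of $\cL_j$. If $z\in\HH^\ell$ then these matrices are dissipative, since
$$
\Im\bigl(x^*(\cL_j(z)+i\ep I)x\bigr)
=\sum_{k=1}^\ell(\Im z_k)\,x^*A_{jk}x+\ep\,x^*x .
$$
By Theorem~\ref{main} we have $p_\ep(z)/q_\ep(z)\in\HH$, so both $p_\ep$ and
$p_\ep+vq_\ep$ are stable.

It remains to let $\ep\to0$. A pointwise limit $f$ of stable polynomials
$f_\ep$ of degree at most $n$ in $N$ variables is stable or zero. This is a
case of Hurwitz's theorem, and here is a direct proof. Given $a\in\HH^N$ and
$u\in\CC^N$, choose $r>0$ such that $a+tu\in\HH^N$ for all complex $t$ with
$|t|<r$. Then $f_\ep(a+tu)=f_\ep(a)\prod_k(1-t/t_k)$, with at most $n$ factors
and all $|t_k|\ge r$. Setting $t=1$ and letting $\ep\to0$ gives
$|f(a+u)|\le(1+1/r)^n|f(a)|$. Hence $f(a)=0$ forces $f\equiv0$.
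\end{proof}

\begin{remark}
If $A$ is positive definite, as in Johnson's original formulation, then no
limit is needed. The proof of Theorem~\ref{main} shows that adding $t$ in a
given diagonal position changes $\eta$ by the same amount whichever matrix
receives it. Consequently
$$
\eta(zA,-B)=\eta(zA-i\ep I,\,-B+i\ep I).
$$
For $z\in\HH$ and small $\ep>0$ both matrices on the right are dissipative, so
Theorem~\ref{main} applies directly.
\end{remark}

\section{Proof of Johnson's Conjectures: Interlacing and Inertia}\label{s3}

In this section $p(z)=\eta(zA,-B)$ and $q(z)=\eta(zA[\{h\}'],-B[\{h\}'])$.
These are the polynomials of Theorem~\ref{master} for $\ell=1$, $m=2$,
$\cL_1=zA$ and $\cL_2=-B$. For part (2) we use the classical sign argument for
rational functions with nonnegative imaginary part on $\HH$.

\begin{proof}[Proof of Theorem~\ref{johnson} (1) and (2)]
A real polynomial without zeros in $\HH$ has only real zeros, which gives (1).
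In the same way $q$ is real-rooted or zero, and for (2) we may assume that
$q\not\equiv0$. Since $p+vq$ is stable, $R=p/q$ satisfies $\Im R\ge0$ on
$\HH$.

Near a zero or pole $\xi\in\RR$ of $R$ we have $R(z)\sim\gamma(z-\xi)^k$ with
a real $\gamma\ne0$ and an integer $k\ne0$. Letting $z\to\xi$ along the ray
$\arg(z-\xi)=\theta$ shows that $\gamma\sin k\theta\ge0$ for all
$0<\theta<\pi$. Thus either $k=1$ and $\gamma>0$, or $k=-1$ and $\gamma<0$. So
the zeros and poles are simple, and along the real axis $R$ passes from
negative to positive at each zero and from positive to negative at each pole.
As $R$ changes sign nowhere else, its zeros and poles alternate. Restoring a
common linear factor of $p$ and $q$ inserts two equal terms into this
sequence, one for each polynomial, and in a suitable order they preserve the
alternation.
\end{proof}

Let $\io_+(f)$ and $\io_0(f)$ be the numbers of positive and of zero roots of
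a real-rooted polynomial $f$, counted with multiplicity. The next argument is
modelled on Jacobi's rule for reading off inertia from the signs of principal
minors.

\begin{proof}[Proof of Theorem~\ref{johnson} (3)]
We show by induction on $n$ that, for fixed $B$, the numbers $\io_0(p)$ and
$\io_+(p)$ do not depend on the positive definite matrix $A$. This suffices,
because $p$ has degree $n$ and equals $\det(zI-B)$ for $A=I$. The case $n=0$
is trivial.

Let $r$ be the rank of $B$ and write $-B=UDU^*$, where $U$ is an $n\times r$
matrix of rank $r$ and $D$ is real, diagonal and invertible. The principal
minors of $-B$ of order greater than $r$ vanish. Those of order $r$ are
$|\det(U_\cS)|^2\det(D)$, where $U_\cS$ consists of the rows of $U$ indexed by
$\cS$. Hence
$$
p(z)=z^{n-r}\det(D)\sum_{|\cS|=r}|\det(U_\cS)|^2\det(A[\cS'])
+\text{terms of higher degree},
$$
and the sum is positive. Thus $\io_0(p)=n-r$. Since $p$ is real-rooted with
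leading coefficient $\det(A)>0$, its lowest nonzero coefficient has sign
$(-1)^{\io_+(p)}$. So the parity of $\io_+(p)$ is fixed by the sign of
$\det(D)$ and does not depend on $A$.

By (2), the $n-1$ zeros of $q$ interlace the $n$ zeros of $p$, so $\io_+(p)$
is either $\io_+(q)$ or $\io_+(q)+1$. By induction $\io_+(q)$ does not depend
on $A$, and the parity decides between the two values.
\end{proof}

\end{document}
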